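\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newenvironment{stmt}[1]
  {\par\bigskip\noindent\textbf{#1.}$-$ \itshape}{\par\medskip}
\newenvironment{rmk}
  {\par\medskip\noindent\textbf{Remark.}$-$ }{\par\medskip}

\begin{document}

\title[Non-lacunarity of modular functions]
{A short proof of the non-lacunarity of modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F30; Secondary 11F37, 30B10}

\begin{abstract}
Gun and Oesterl\'e showed that a non-zero lacunary modular function, of any
real weight and for any subgroup of finite index in $\SL_2(\Z)$, has no pole
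in the upper half plane or at the cusps, and cannot have negative weight.
Their argument goes through Rademacher's form of the circle method. We give a
short proof of their theorems, including the non-vanishing of the coefficients
along an arithmetic progression and the effective statement for $\SL_2(\Z)$.
Rademacher's theory is replaced by one pointwise upper bound and one Gaussian
integral. All weights and all subgroups are treated together, and the path of
integration remains a horizontal line.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a function $g$, holomorphic for $\im z>y_0$, such that
$g(z+h)=ug(z)$ for some $h>0$ and some $u$ of modulus $1$. With
$\Lambda=\{\lambda\in\R\mid e^{2\pi i\lambda h}=u\}$, its {\em expansion at
$\infty$} is $g(z)=\sum_{\lambda\in\Lambda}a(\lambda)e^{2\pi i\lambda z}$,
where
\begin{equation}\label{fourier}
a(\lambda)=\frac1h\int_{\R/h\Z}g(x+iy)\,e^{-2\pi i\lambda(x+iy)}\,dx
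\qquad(y>y_0).
\end{equation}
The set $S(g)=\{\lambda\mid a(\lambda)\neq0\}$ is independent of $h$ and $u$.

Let $k$ be a real number, $\Gamma$ a subgroup of finite index in $\SL_2(\Z)$,
and $\HH$ the upper half plane. Complex powers are taken with the principal
branch. For a function $f$ on $\HH$ and $\gamma=\mat abcd\in\SL_2(\Z)$, put
$f_\gamma(z)=(cz+d)^{-k}f(\gamma z)$. The next two definitions are equivalent
to those of \cite{GO}.

\begin{stmt}{Definition 1}
A {\rm modular function of weight $k$ for $\Gamma$} is a meromorphic function
$f$ on $\HH$ with the following properties:\par
$a)$ $|f_\gamma|=|f|$ for every $\gamma\in\Gamma$;\par
$b)$ for every $\gamma\in\SL_2(\Z)$, the function $f_\gamma$ is holomorphic
for $\im z$ large and $S(f_\gamma)$ is bounded below.\par
\noindent
It is {\rm finite at the cusps} if none of the sets $S(f_\gamma)$ contains a
negative number.
\end{stmt}

Condition $a)$ allows any multiplier system of modulus $1$. It ensures that
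each $f_\gamma$ has a period up to a factor of modulus $1$ (see subsection
1.0), so that $b)$ makes sense.

\begin{stmt}{Definition 2}
A modular function $f$ is {\rm lacunary} if $S(f)$ has ${\rm o}(x)$ elements
$\leqslant x$ as $x\to+\infty$. It is {\rm strongly non-lacunary} if $S(f)$
contains an infinite arithmetic progression.
\end{stmt}

Our purpose is to give a simple proof of the following results of Gun and
Oesterl\'e \cite{GO}. In all of them, $f$ is a non-zero modular function of
weight $k$ for $\Gamma$.

\begin{stmt}{Theorem 1}
If $f$ has a pole in $\HH$, then $f$ is not lacunary.
\end{stmt}

\begin{stmt}{Theorem 2}
If $f$ is holomorphic on $\HH$ and has negative weight, then $f$ is strongly
non-lacunary.
\end{stmt}

\begin{stmt}{Theorem 3}
If $f$ is holomorphic on $\HH$, has non-negative weight and is not finite at
the cusps, then $f$ is strongly non-lacunary.
\end{stmt}

\begin{stmt}{Complement}
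In theorems 2 and 3, suppose that $\Gamma=\SL_2(\Z)$ and take $h=1$. Then one
can effectively find $\lambda_0$ such that $S(f)$ contains every
$\lambda\in\Lambda$ with $\lambda\geqslant\lambda_0$.
\end{stmt}

In \cite{GO}, theorems 2 and 3 are deduced from formulas for $a(\lambda)$ of
the kind introduced by Hardy and Ramanujan \cite{HR} and developed in
\cite{RZ}, \cite{Z} and \cite{L}. One integrates along arcs of Ford circles
determined by a Farey sequence, replaces $f$ on each arc by a polar part, and
recognizes Bessel functions by means of Hankel's formula. The ranges $k<0$,
$0\leqslant k\leqslant2$ and $k\geqslant2$ call for different estimates. At
the end, only the finitely many largest terms are kept.

We compute these terms and no others. What makes this possible is
proposition~2 of section~1, a pointwise bound for $f$ which holds along the
whole real axis. It is a version, for functions with poles at the cusps, of
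the estimate behind Hecke's bound for the coefficients of cusp forms. It may
lose a power of $\im z$, but it has the correct exponential factor. It shows
at once that negative weight forces a pole at a cusp. It also shows that the
integral \eqref{fourier} is negligible outside a fixed finite number of short
intervals. On these intervals the integrand is nearly Gaussian, and
theorems~2 and~3 and the complement follow in section~2. Theorem~1 is proved
in section~3. We do not recover the exact formulas and fine error terms of
\cite{GO}; the theorems do not require them.

The asymptotic formula of section 2 is not new: it is the leading term of the
formulas just cited. The idea of keeping only the dominant arcs and bounding
the rest crudely is Wright's (see \cite{W}). For the partition function,
proofs in this spirit are given by Newman \cite{N} and in
\cite[Appendix~A]{SS}. Other ways of avoiding the full circle method, in level
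one and notably for the $j$-invariant, are due to Dewar and Murty \cite{DM},
Murty and Sampath \cite{MS} and Ikeda \cite{I}. From \cite{GO} we keep two
ideas: the independence of characters prevents the dominant terms from
cancelling identically, and poles in $\HH$ are removed by multiplying by a
polynomial. No result of any of these works is assumed. Apart from elementary
analysis and function theory, we use only Dirichlet's approximation theorem.

\section*{\S 1. Modular functions near the real axis}

\subsection*{1.0}{\bf Assumptions and notations}

\smallskip
Throughout, $f$ is a non-zero modular function of weight $k$ for $\Gamma$. Let
$T=\mat1101$, and let $h$ be the order of the permutation
$\Gamma\gamma\mapsto\Gamma\gamma T$ of the finite set
$\Gamma\backslash\SL_2(\Z)$. Thus $\Gamma$ contains all conjugates of $T^h$,
among them $\mat1h01$ and $\mat10{-h}1$. The set $\Lambda$ and the
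coefficients $a(\lambda)$ are those of $f$ for this $h$.

By condition $a)$, the function $\varphi(z)=(\im z)^{k/2}|f(z)|$ is
$\Gamma$-invariant. Since $|f_\gamma(z)|=(\im z)^{-k/2}\varphi(\gamma z)$, the
function $|f_\gamma|$ depends only on $\Gamma\gamma$, and
$|f_{\pm\gamma T^n}(z)|=|f_\gamma(z+n)|$ for $n\in\Z$. In particular the
meromorphic function $f_\gamma(z+h)/f_\gamma(z)$ has modulus $1$, so it is
constant. If $-m_\gamma$ is the least element of $S(f_\gamma)$, we can
therefore write
\begin{equation}\label{cusp}
f_\gamma(z)=e^{-2\pi im_\gamma z}\,G_\gamma(e^{2\pi iz/h}),
\end{equation}
where $G_\gamma$ is meromorphic on the unit disc, and is holomorphic and
non-zero at~$0$.

The number $2\pi m_\gamma$ is the limit of $(\log|f_\gamma(z)|)/\im z$ as
$\im z\to+\infty$. It follows that $m_\gamma$ and $|G_\gamma|$ depend only on
$\Gamma\gamma$, and that $m_\gamma$ depends only on the $\Gamma$-orbit of
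$\gamma\infty$. For a rational number $r=\gamma\infty$ with denominator $c$,
put
$$
\delta_r=m_\gamma/c^2 .
$$
Then $\delta_{r+h}=\delta_r$. Every orbit contains a rational number, since
that of $\infty$ contains $-1/h$. Hence {\em $f$ is finite at the cusps if and
only if $\delta_r\leqslant0$ for all $r\in\Q$.}

From here to the end of section 2, {\em $f$ is holomorphic on $\HH$}. The
$G_\gamma$ are then holomorphic on the unit disc. We let $M$ be a common upper
bound for the finitely many functions $|G_\gamma|$ on the disc
$|q|\leqslant e^{-\pi/h}$.

\subsection*{1.1}{\bf The function $f$ seen from a rational number}

\begin{stmt}{Proposition 1}
Let $r$ be a rational number with denominator $c$. For $\re s>0$ we have
\begin{equation}\label{local}
f(r+is)=(cs)^{-k}\,e^{2\pi\delta_r/s}\,F_r\big(e^{-2\pi/(hc^2s)}\big),
\end{equation}
where $F_r$ is holomorphic on the unit disc, $F_r(0)\neq0$, and
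$|F_r(q)|\leqslant M$ for $|q|\leqslant e^{-\pi/h}$.
\end{stmt}

Choose $\gamma=\mat abcd\in\SL_2(\Z)$ with $r=a/c$, and put
$w=-\frac dc+\frac i{c^2s}\in\HH$. Then $cw+d=\frac i{cs}$ and
$\gamma w=r-\frac1{c(cw+d)}=r+is$. So $f(r+is)=i^k(cs)^{-k}f_\gamma(w)$. By
\eqref{cusp}, this is \eqref{local} with
$F_r(q)=i^ke^{2\pi im_\gamma d/c}\,G_\gamma(e^{-2\pi id/(ch)}q)$.

\subsection*{1.2}{\bf A uniform upper bound}

\smallskip
Put $\kappa=\max(k,k/2)$ and $C=2^{|k|/2}M$.

\begin{stmt}{Proposition 2}
For each $z=x+iy$ with $0<y<1$, there is a rational number $r$ such that
\begin{equation}\label{global}
|f(z)|\leqslant C\,y^{-\kappa}\exp\Big(\frac{2\pi\delta_r\,y}{|z-r|^2}\Big).
\end{equation}
\end{stmt}

Dirichlet's approximation theorem provides coprime integers $a,c$ with
$1\leqslant c\leqslant y^{-1/2}$ and $|cx-a|\leqslant y^{1/2}$. Put $r=a/c$
and write $z=r+is$. Then $\re s=y$, and $|cs|^2=(cx-a)^2+c^2y^2$ lies between
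$y^2$ and $2y$. We look at the three factors in \eqref{local}. The first has
modulus at most $y^{-k}$ if $k\geqslant0$, and at most $(2y)^{-k/2}$ if $k<0$.
The modulus of the second is the exponential in \eqref{global}. The third has
modulus at most $M$, because $\re\frac1{c^2s}=y/|cs|^2\geqslant\frac12$.

\begin{stmt}{Corollary}
If $k<0$, then $f$ is not finite at the cusps.
\end{stmt}

Otherwise every $\delta_r$ is $\leqslant0$, and \eqref{fourier} and
\eqref{global} give $|a(\lambda)|\leqslant Cy^{-k/2}e^{2\pi\lambda y}$. Letting
$y\to0$, we find that all $a(\lambda)$ vanish, whereas $f\neq0$.

\section*{\S 2. The coefficients in the presence of a pole at a cusp}

\subsection*{2.0}{\bf Assumptions and notations}

\smallskip
In this section $k$ is arbitrary, and {\em $f$ is holomorphic on $\HH$ but not
finite at the cusps}. By the corollary, this covers both theorem 2 and
theorem~3.

Some $\delta_r$ is positive. As the $m_\gamma$ are bounded, for each
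$\varepsilon>0$ the numbers $r$ with $\delta_r\geqslant\varepsilon$ have
bounded denominators, and so fall into finitely many classes modulo $h$.
Consequently the $\delta_r$ have a maximum $\delta>0$, the set
$$
R=\{r\in\Q\mid 0\leqslant r<h,\ \delta_r=\delta\}
$$
is finite and non-empty, and there is $\theta$ with
$\frac12\leqslant\theta<1$ such that $\delta_r\leqslant\theta\delta$ for all
rational $r\notin R+h\Z$. For $r\in R$ with denominator $c$, put
$b_r=c^{-k}F_r(0)\neq0$. Finally, let
$$
B(\lambda)=\sum_{r\in R}b_r\,e^{-2\pi i\lambda r}.
$$

\subsection*{2.1}{\bf The leading term of $a(\lambda)$}

\begin{stmt}{Proposition 3}
As $\lambda\to+\infty$ in $\Lambda$, we have
$$
a(\lambda)=\frac{\delta^{\frac14-\frac k2}}{h\sqrt2}\,
\lambda^{\frac k2-\frac34}\,e^{4\pi\sqrt{\delta\lambda}}\,
\Big(B(\lambda)+{\rm O}(\lambda^{-1/4})\Big).
$$
\end{stmt}

We begin with the only integral that has to be estimated, an instance of
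Laplace's method.

\begin{stmt}{Lemma 1}
Put $K=5+2^{1+|k|/2}|k|$. For $X>0$, we have
$$
\Big|\int_{-1}^1(1-it)^{-k}e^{-Xt^2/(1-it)}\,dt-\sqrt{\pi/X}\,\Big|
\leqslant\frac KX .
$$
\end{stmt}

For $|t|\leqslant1$, the numbers $t^2/(1-it)$ and $t^2$ have real part
$\geqslant t^2/2$ and differ by at most $|t|^3$. Moreover the derivative of
$(1-it)^{-k}$ has modulus at most $2^{|k|/2}|k|$. By the mean value
inequality, the integrand differs from $e^{-Xt^2}$ by at most
$\big(2^{|k|/2}|kt|+X|t|^3\big)e^{-Xt^2/2}$. The integral of this bound over
$\R$ is $(K-1)/X$. The lemma follows, since
$\int_\R e^{-Xt^2}dt=\sqrt{\pi/X}$ and
$\int_{|t|>1}e^{-Xt^2}dt\leqslant\int_\R|t|e^{-Xt^2}dt=1/X$.

\bigskip
We turn to proposition 3. Put
$$
y=\sqrt{\delta/\lambda},\qquad
X=2\pi\sqrt{\delta\lambda}=2\pi\lambda y=2\pi\delta/y .
$$
We take $\lambda$ so large that $y<1$ and that the intervals $[r-y,r+y]$, for
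$r\in R+h\Z$, are disjoint. By \eqref{fourier}, $h\,a(\lambda)$ is the
integral of $f(z)e^{-2\pi i\lambda z}$ over $x\in\R/h\Z$, where $z=x+iy$. We
cut it in two.

\medskip
$a)$ {\em Outside the intervals.} Let $r$ be the rational number attached to
$z$ by proposition~2. Either $r\in R+h\Z$, and then $|z-r|^2\geqslant2y^2$; or
$\delta_r\leqslant\theta\delta$, and we use $|z-r|^2\geqslant y^2$. In both
cases the exponential in \eqref{global} is at most $e^{\theta X}$. As
$|e^{-2\pi i\lambda z}|=e^X$, this part of the integral has modulus at most
\begin{equation}\label{minor}
hC\,y^{-\kappa}e^{(1+\theta)X}.
\end{equation}
This is ${\rm O}(y^{1-k}e^{2X}/X)$, because $\theta<1$ and $y=2\pi\delta/X$.

\medskip
$b)$ {\em The interval centred at $r\in R$.} Write $x=r+yt$ with
$|t|\leqslant1$, so that $z=r+is$ with $s=y(1-it)$. We have
$$
\frac{2\pi\delta}s+2\pi\lambda s=X\Big(\frac1{1-it}+1-it\Big)
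=2X-\frac{Xt^2}{1-it}.
$$
By \eqref{local}, the interval therefore contributes
\begin{equation}\label{major}
y^{1-k}e^{2X}e^{-2\pi i\lambda r}
\int_{-1}^1(1-it)^{-k}e^{-Xt^2/(1-it)}\,c^{-k}F_r(q)\,dt,
\end{equation}
where $q=e^{-2\pi/(hc^2s)}$. Since $\re\frac1s\geqslant\frac1{2y}$, we have
$|q|\leqslant e^{-\pi/(hc^2y)}$. Hence $c^{-k}F_r(q)=b_r+{\rm O}(1/X)$,
uniformly in $t$. The rest of the integrand has modulus at most $2^{|k|/2}$.
By lemma~1, the integral in \eqref{major} is thus
$b_r\sqrt{\pi/X}+{\rm O}(1/X)$.

\medskip
Adding these contributions gives
$$
h\,a(\lambda)=y^{1-k}e^{2X}\sqrt{\pi/X}\,
\big(B(\lambda)+{\rm O}(X^{-1/2})\big),
$$
which is proposition 3.

\subsection*{2.2}{\bf Proof of theorems 2 and 3}

\smallskip
Let $D\geqslant1$ be a common denominator of the elements of $R$, so that $B$
has period $D$. Fix $r_0\in R$ and $\mu\in\Lambda$. For $r\neq r_0$ in $R$,
the number $e^{2\pi i(r_0-r)/h}$ is an $hD$-th root of unity other than $1$.
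Hence
$$
\sum_{n=0}^{hD-1}B(\mu+n/h)\,e^{2\pi i(\mu+n/h)r_0}=hD\,b_{r_0}\neq0,
$$
and $B(\lambda_1)\neq0$ for some $\lambda_1\in\Lambda$. On the progression
$\lambda_1+D\Z\subset\Lambda$, the function $B$ is then a non-zero constant.
By proposition~3, $a(\lambda)\neq0$ for all sufficiently large $\lambda$ in
this progression. Theorems 2 and 3 are proved.

\subsection*{2.3}{\bf Proof of the complement}

\smallskip
Let $\Gamma=\SL_2(\Z)$, so that $h=1$, and write
$f(z)=e^{-2\pi imz}G(e^{2\pi iz})$ as in \eqref{cusp}. We may assume $G(0)=1$.
For every $\gamma$ we have $m_\gamma=m$ and $|G_\gamma|=|G|$. Thus
$\delta=m>0$, $R=\{0\}$, and we can take $\theta=\frac12$. The function $B$ is
the constant $b_0$, of modulus $1$. So $a(\lambda)\neq0$ for all large
$\lambda\in\Lambda$, by proposition~3.

To obtain $\lambda_0$, we read off the constants in subsection 2.1. The
intervals are disjoint when $y<\frac12$, that is, when $\lambda>4m$. In
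\eqref{major}, Schwarz's lemma gives
$|F_0(q)-b_0|\leqslant2Me^{\pi}|q|\leqslant2Me^{\pi-\pi/y}\leqslant2My$.
Together with lemma~1 and \eqref{minor}, this yields
\begin{equation}\label{effective}
\Big|y^{k-1}e^{-2X}a(\lambda)-b_0\sqrt{\pi/X}\,\Big|
\leqslant\frac KX+4Cy+C\,y^{k-\kappa-1}e^{-X/2},
\end{equation}
where $y=2\pi m/X$. After multiplication by $\sqrt X$, the right hand side is
an explicit function of $X$ which decreases for $X\geqslant3+|k|$ and tends
to~$0$. It is therefore enough to take any $\lambda_0>4m$ for which
$X\geqslant3+|k|$ and the right hand side of \eqref{effective} is less than
$\sqrt{\pi/X}$. This condition involves only $k$, $m$ and $M$.

\begin{rmk}
A value of $M$ can itself be found from finitely many coefficients of
$G=\sum g_nq^n$, by an argument familiar from proofs that spaces of modular
forms have finite dimension. Take $M=\max_{|q|\leqslant e^{-\pi}}|G(q)|$.
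Proposition~2 with $y=\frac14$ gives $|G(q)|\leqslant AM$ for
$|q|=e^{-\pi/2}$, where $A=2^{|k|/2}4^\kappa e^{8\pi m}$. Hence
$|g_n|\leqslant AMe^{\pi n/2}$. Choose $N$ with
$A\sum_{n\geqslant N}e^{-\pi n/2}\leqslant\frac12$. Then
$M\leqslant\sum_{n<N}|g_n|+M/2$, so $M\leqslant2\sum_{n<N}|g_n|$.
\end{rmk}

\section*{\S 3. A pole in $\HH$ forces bounded gaps}

We now allow $f$ to have poles. By \eqref{cusp}, we have
$f(z)=e^{-2\pi imz}G(e^{2\pi iz/h})$ with $G$ meromorphic on the unit disc,
and the Taylor coefficients of $G$ at $0$ are $g_n=a(-m+n/h)$. Theorem~1 is a
consequence of the following classical fact, which shows that if $f$ has a
pole, the integers $n$ with $g_n\neq0$ have positive lower density.

\begin{stmt}{Proposition 4}
Let $G$ be meromorphic on the unit disc and holomorphic at $0$, with Taylor
series $\sum g_nq^n$. If $G$ has a pole, there is an integer $p\geqslant1$
such that, for every large $n$, one of $g_{n+1},\dots,g_{n+p}$ is non-zero.
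\end{stmt}

Let $\alpha$ be a pole. Let $P$ be a polynomial whose zeros are the poles of
$G$ in the disc $|q|\leqslant|\alpha|$, with the same multiplicities, and let
$p$ be its degree. The function $PG$ is holomorphic in a neighbourhood of this
closed disc and is non-zero at $\alpha$. Its Taylor polynomials at $0$,
evaluated at $\alpha$, therefore have a non-zero limit. But if
$g_{n+1}=\dots=g_{n+p}=0$, the Taylor polynomial of order $n+p$ of $PG$ is
$P(q)(g_0+\dots+g_nq^n)$, which vanishes at $\alpha$. So this happens for only
finitely many $n$.

\end{document}
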